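\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Cycles of consecutive lengths in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is weakly pancyclic if it has a cycle of every length between its girth and its circumference. Brandt (1997) conjectured that every non-bipartite graph with $n$ vertices and at least $n^2/4-n+5$ edges is weakly pancyclic. Bollob\'as and Thomason (1999) proved this for $\lfloor n^2/4\rfloor-n+59$ edges. We prove the conjecture for all sufficiently large $n$.

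The proof starts from the theorem of Gould, Haxell, and Scott (2002) on cycle lengths in graphs of minimum degree $\varepsilon n$, in which $O(\varepsilon^{-5})$ lengths are lost at the ends of the range. We also show that the true order of this loss is $\varepsilon^{-1}$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices. We write $c(G)$, $ec(G)$ and $oc(G)$ for the largest length of a cycle, an even cycle and an odd cycle in $G$, with value $0$ if there is none. The graph is \emph{pancyclic} if it contains $C_t$ for all $3\le t\le n$, and \emph{weakly pancyclic} if it contains $C_t$ for all $t$ between its girth and $c(G)$. See \cite{BFG} for background.

Bondy \cite{B1} proved that a Hamiltonian graph with more than $n^2/4$ edges is pancyclic. H\"aggkvist, Faudree, and Schelp \cite{HFS} lowered this bound for non-bipartite graphs, and Brandt removed the assumption of Hamiltonicity from their result.

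\begin{theorem}[Brandt \cite{Br}]\label{brandt}
Every non-bipartite graph with $n$ vertices and more than $(n-1)^2/4+1$ edges is weakly pancyclic.
\end{theorem}

He expected that about $n/2$ fewer edges would suffice.

\begin{conjecture}[Brandt \cite{Br}]\label{conj}
Every non-bipartite graph with $n$ vertices and more than $(n-1)(n-3)/4+4$ edges, that is, at least $n^2/4-n+5$ edges, is weakly pancyclic.
\end{conjecture}

The best general result known to us is the following.

\begin{theorem}[Bollob\'as and Thomason \cite{BT}]
Every non-bipartite graph with $n$ vertices and at least $\lfloor n^2/4\rfloor-n+59$ edges is weakly pancyclic.
\end{theorem}

For Hamiltonian graphs, the constant $59$ has reportedly been lowered to $12$ \cite{HH}. Recently, Tang and Zhan \cite{TZ} strengthened Theorem \ref{brandt} in another direction, by finding vertices that lie on cycles of all these lengths. We prove Conjecture \ref{conj} for all large graphs.

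\begin{theorem}\label{main}
There exists $n_0$ such that every non-bipartite graph $G$ with $n\ge n_0$ vertices and at least $n^2/4-n+5$ edges contains $C_t$ for all $4\le t\le c(G)$.
\end{theorem}

{\em Remark.} The number of edges is best possible for both parities of $n$. Our proof does not cover $n<n_0$.

\medskip
At lower densities, a minimum degree condition still gives almost all lengths.

\begin{theorem}[Gould, Haxell, and Scott \cite{GHS}]\label{ghs}
Let $\varepsilon>0$ and $K=75\cdot10^4/\varepsilon^5$. A graph $G$ with $n\ge45K/\varepsilon^4$ vertices and minimum degree at least $\varepsilon n$ contains $C_t$ for all even $t\in[4,ec(G)-K]$ and all odd $t\in[K,oc(G)-K]$.
\end{theorem}

Lin and Song \cite{LS} record, with a reference to Scott, that $n\ge18K/\varepsilon^2$ is enough. For 2-connected non-bipartite graphs, Nikiforov and Schelp \cite{NS} showed that the odd lengths start at $O(1/\varepsilon)$. To our knowledge, the correct order of the loss at the upper end has remained open. Our second result determines it and also weakens the condition on $n$.

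\begin{theorem}\label{deg}
Let $0<\varepsilon<1$ and $K=3\cdot10^6/\varepsilon$. A graph $G$ with $n\ge10^{20}/\varepsilon^3$ vertices and minimum degree at least $\varepsilon n$ contains $C_t$ for all even $t\in[4,ec(G)-K]$ and all odd $t\in[24/\varepsilon,oc(G)-K]$.
\end{theorem}

Together with the examples in Section \ref{lb}, this gives the following.

\begin{corollary}
The least $K$ for which the conclusion of Theorem \ref{ghs} holds for all large $n$ is $\Theta(1/\varepsilon)$ as $\varepsilon\to0$. The same is true if only even cycles are considered.
\end{corollary}

In using the Gould--Haxell--Scott theorem, the proof of Theorem \ref{main} follows the work of Lin and Song \cite{LS} on Ramsey numbers of even cycles versus books, which builds on that of Allen, \L uczak, Polcyn, and Zhang \cite{ALPZ}. There, consecutive cycle lengths first rule out all but one rigid structure. A small set $W$ is then put aside, leaving pieces in which any two vertices are joined by paths of many consecutive lengths. The attachment of $W$ is described by a forest, and a count finishes the proof. Our proof is loosely similar in outline, with a single bipartite piece and a linear forest that records the balance between its two sides. Pieces of this flexible kind give the short cycles in Theorem \ref{deg} as well. The long cycles require a separate switching argument.

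\medskip\noindent
{\bf Notation.} We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and $e(G)$ for the number of edges of $G$. The length of a path is its number of edges, and $|C|$ is the length of a cycle $C$. An \emph{arc} of $C$ is a subpath of $C$.

\medskip\noindent
Section \ref{lb} contains the extremal examples and Section \ref{tools} the tools. We prove Theorem \ref{deg} in Section \ref{pdeg}. Section \ref{prop} describes a large counterexample to Theorem \ref{main}, and Section \ref{pmain} shows that none exists. We close with some open problems.

\section{Constructions for the lower bounds}\label{lb}

(i) We begin with Theorem \ref{main}. For $n=2p+2\ge8$, take $K_{p,p}$ and a triangle sharing one vertex with it. This graph has $n^2/4-n+4$ edges. It contains $C_3$ and $C_6$ but not $C_5$.

For $n=2p+3\ge7$, take $K_{p+1,p}$ and two vertices $x,y$ of the larger part. Add the edge $xy$ and a path $xuvy$ through two new vertices. The graph has $(n-1)(n-3)/4+4$ edges and contains $C_4$ and $C_n$. A cycle of length $n-1$ would consist of $xuvy$ and an $(x,y)$-path of odd length $2p-1$ in $K_{p+1,p}$, which is impossible.

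\medskip
(ii) Let $g\ge5$ and $d$ be odd, and blow up each vertex of $C_g$ into $d$ independent vertices. The resulting graph has minimum degree $2n/g$, an odd Hamiltonian cycle, and no odd cycle shorter than $g$. So the lower end of the odd range in Theorem \ref{deg} has the right order.

\medskip
(iii) We now consider the upper ends; for other Hamiltonian graphs without nearly spanning cycles, see Zhan \cite{Z}. Let $h\ge6$ and $d\ge1$. For each $i\in\mathbb Z_3$, take an independent set $S_i$ of size $d$ and $d$ paths of \emph{type} $i$, each with $2h$ vertices, all disjoint. On a path of type $i$ and for $0\le a<h$, give label $i+a$ to the vertex at distance $a$ from the left end, and label $i+1+a$ to the vertex at distance $a$ from the right end. Join every vertex of label $j\in\mathbb Z_3$ to all of $S_j$.

The graph has $n=3d(2h+1)$ vertices and minimum degree at least $d=\varepsilon n$, where $\varepsilon=1/(6h+3)$. It is Hamiltonian, since a path of type $i$ leads from $S_i$ to $S_{i+1}$.

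Suppose a cycle misses exactly $r<h$ vertices. It meets all $3d$ paths. Hence it contains all $3d$ vertices of $S_0\cup S_1\cup S_2$ and meets each path in a single segment. The labels of the ends of these segments therefore add up to $2d(0+1+2)\equiv0\pmod3$. The same holds for the ends of the full paths, and each vertex trimmed from an end raises the sum by $1$. Thus $3\mid r$.

In particular, $C_{n-r}$ is missing for some even $r\in[h-4,h-1]$. As $n$ has the parity of $d$, both upper ends in Theorem \ref{deg} require $K=\Omega(1/\varepsilon)$.

\section{Useful lemmas}\label{tools}

We use four classical results.

\begin{lemma}[Bondy \cite{B1}]\label{pan}
A Hamiltonian graph with $m$ vertices and more than $m^2/4$ edges is pancyclic.
\end{lemma}

\begin{lemma}[Bondy \cite{B2}]\label{out}
If $C$ is a longest cycle in an $n$-vertex graph, then at most $|C|(n-|C|)/2$ edges have an end outside $C$.
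\end{lemma}

\begin{lemma}[Moon and Moser \cite{MM}]\label{mm}
A bipartite graph with two parts of size $p\ge2$ and minimum degree greater than $p/2$ is Hamiltonian.
\end{lemma}

\begin{lemma}[Erd\H os and Simonovits, see \cite{Si}]\label{stab}
Let $t\ge3$ be a fixed odd integer. A $C_t$-free graph with $n$ vertices and at least $n^2/4-o(n^2)$ edges differs from $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ in $o(n^2)$ edges.
\end{lemma}

The next two lemmas are forms of the familiar exchange along two crossing chords.

\begin{lemma}\label{switch}
Let $P_1,P_2,P_3$ be disjoint arcs of a cycle $D$, where $P_i$ has distinct ends $a_i,b_i$. Let $w,w'$ be distinct vertices outside $D$, with $w$ adjacent to every $a_i$ and $w'$ to every $b_i$. Then for some $i\ne j$, deleting the edges and internal vertices of $P_i,P_j$ and adding $a_iwa_j$ and $b_iw'b_j$ yields a cycle. Its length is $|D|-e(P_i)-e(P_j)+4$.
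\end{lemma}
\begin{pf}
Two of the arcs have the same direction on $D$, so that $a_i,b_i,a_j,b_j$ occur in this cyclic order. The deletion leaves a $(b_i,a_j)$-path and a $(b_j,a_i)$-path, and the two new paths join them into one cycle.
\end{pf}

\begin{lemma}\label{close}
Let $Q$ be a path with ends $a,a'$, and let $u_0u_1\dots u_L$ be a subpath avoiding $a,a'$. Suppose each of $a,a'$ is adjacent to $u_0$ and to some $u_h$ with $h\ge2$ even, where $h$ may depend on the end. Then for some even $h\in[2,L]$, deleting the edges and internal vertices of $u_0\dots u_h$ and adding two edges between $\{a,a'\}$ and $\{u_0,u_h\}$ yields a cycle. Its length is $e(Q)+2-h$.
\end{lemma}
\begin{pf}
Name the ends so that $u_0$ lies between $a$ and $u_L$ on $Q$. Take an even $h\ge2$ with $u_h\in N(a)$, and add $au_h$ and $a'u_0$.
\end{pf}

\section{Proof of Theorem \ref{deg}}\label{pdeg}

Throughout this section $G$ is as in Theorem \ref{deg}, and
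\[
q=1/\varepsilon,\qquad \delta=\varepsilon n,\qquad\text{so that}\qquad n=q\delta,\quad \delta\ge10^{20}q^2,\quad K=3\cdot10^6q.
\]

\subsection{Short cycles}

\begin{lemma}\label{piece}
Let $z\in Z\subseteq V(G)$ with $|Z|\le\delta/4$. Then $G-Z$ has a bipartite subgraph $H_z$ of minimum degree greater than $25q$ whose parts satisfy $A_z\subseteq N(z)$ and $|B_z|\ge\delta/4$.
\end{lemma}
\begin{pf}
Choose $A\subseteq N(z)\setminus Z$ of size $\lfloor\delta/4\rfloor$, and let $B=V(G)\setminus(Z\cup A)$. The bipartite graph between $A$ and $B$ has at least $|A|\delta/2$ edges. Repeatedly delete from it vertices of $A$ of degree less than $\delta/4$ and vertices of $B$ of degree at most $25q$. At most $|A|\delta/4+25q^2\delta<|A|\delta/2$ edges are lost, so a non-empty graph $H_z$ remains.
\end{pf}

\begin{lemma}\label{short}
(i) $G$ contains $C_t$ for every even $t\in[4,24q]$.

(ii) If $G$ contains $C_\ell$ and $24q<\ell\le\delta/4$, then $G$ contains $C_{\ell-2}$.
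\end{lemma}
\begin{pf}
(i) Take $Z=\{z\}$ for any vertex $z$. Greedily find a path of length $t-2$ in $H_z$ starting in $A_z$, and join both ends to $z$.

(ii) Let $Z$ be the vertex set of the cycle $v_0v_1\dots v_{\ell-1}$. The sets $B_z$ for $z=v_0,v_6,\dots,v_{6\lfloor4q\rfloor}$ have total size greater than $n$. So two of them, $B_z$ and $B_{z'}$, share a vertex $b$. Here $z,z'$ are the ends of an arc of length $6j$, where $6\le6j\le24q$.

Choose a neighbor $a'\in A_{z'}$ of $b$. Greedily find a path of length $6j-5$ in $H_z$ that starts at $b$ and avoids $a'$. It ends in $A_z$, so it extends to a $(z,z')$-path of length $6j-2$ with no internal vertex in $Z$. Substitute this path for the arc.
\end{pf}

\subsection{Long cycles}

A long cycle may leave no outside vertices for Lemma \ref{switch}. We therefore first remove $O(q)$ well-chosen vertices from it, and then use them to reach the exact length.

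\begin{lemma}\label{long}
If $G$ contains $C_\ell$ with $\ell>\delta/4$, then it contains $C_{\ell-s}$ for every even $s\in[K,3K]$.
\end{lemma}
\noindent{\bf Proof.}
Let $C=v_0v_1\dots v_{\ell-1}$ be the cycle, with indices modulo $\ell$. For a vertex $z$ and a positive integer $L$, put
\[
N_L(z)=(N(z)\setminus V(C))\cup\{v_i\in N(z): v_{i+h}\in N(z)\text{ for some even }h\in[2,L]\}.
\]
Call $z$ \emph{$L$-rich} if $|N_L(z)|\ge\delta/2$. Among any three vertices of an arc, two are at even distance along it. Hence
\begin{equation}\label{two}
\text{an arc with at most $L$ vertices contains at most two vertices of }N(z)\setminus N_L(z).
\end{equation}
For $L\ge8q$ we have $2\lceil\ell/L\rceil\le\delta/2$, so every vertex is $L$-rich.

The \emph{$L$-blocks} are the arcs $v_{jL}\dots v_{jL+L-1}$ with $0\le j<\lfloor\ell/L\rfloor$. An $L$-block is \emph{poor} if it has no $L$-rich vertex. From now on, let $L\ge16$ be the least power of two for which at most $\delta/1000$ of the $L$-blocks are poor. Then $L\le16q$. We define \emph{windows} and \emph{cells} as follows.

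\smallskip
If $L>16$, the windows are the poor $(L/2)$-blocks and the cells are the $L$-blocks. A vertex $z$ of a window has more than $\delta/2$ neighbors outside $N_{L/2}(z)$. They all lie on $C$, and by (\ref{two}) each cell contains at most four of them.

If $L=16$, the windows are all the $8$-blocks. The cells are the $16$-blocks and the single vertices outside $C$.

\smallskip\noindent
In both cases the following hold.

\smallskip
(a) There are at least $\delta/1000$ windows and at least $\delta/100$ $L$-blocks.

(b) There are at most $16n/L$ cells.

(c) Every vertex of a window has neighbors in at least $\delta/17$ cells.

\smallskip
A \emph{state} is a pair $(D,T)$, where $D$ is a cycle, $T\subseteq V(G)$, and every vertex outside $T$ is incident with the same edges in $D$ as in $C$. Blocks and the sets $N_L(z)$ always refer to the original cycle $C$.

\begin{claim}\label{del}
Let $(D,T)$ be a state with $|T|\le10^8q$, and let $\mathcal B$ be a family of at least $\delta/100$ $L$-blocks. Then there is a state $(D',T')$ such that

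(i) $T\subseteq T'$, $|T'|\le|T|+9L$, and $V(D')\cap T\subseteq V(D)$;

(ii) $|D|-|D'|$ is even and lies in $[L,8L)$;

(iii) some block of $\mathcal B$ is contained in $T'\setminus V(D')$.
\end{claim}
\begin{pf}
Discard from $\mathcal B$ the first and last $L$-blocks of $C$ and every block next to a poor one. For each remaining block, take the arc $P$ through it from an $L$-rich vertex $a$ of the preceding block to an $L$-rich vertex $b$ of the following block. Then $L<e(P)<3L$. Discard the at most $3|T|$ arcs that meet $T$. Sort the others by the index of the block modulo $3$ and the parity of $e(P)$. The largest class consists of at least
\[
\tfrac16\left(\tfrac{\delta}{100}-2-\tfrac{2\delta}{1000}-3|T|\right)\ge\tfrac{\delta}{1000}
\]
disjoint arcs whose lengths have equal parity. All of them are arcs of $D$.

Let $R(w)=\{w\}$ for $w\notin V(C)$, and $R(v_i)=\{v_i,\dots,v_{i+L}\}$. Each vertex lies in at most $17q$ of these sets. So for each of our arcs $P$, there are at least $(\delta/4)^2$ pairs $(w,w')\in N_L(a)\times N_L(b)$ for which $R(w)$, $R(w')$ and $T\cup V(P)$ are pairwise disjoint. Since $(\delta/1000)(\delta/4)^2>2n^2$, some pair $(w,w')$ serves three of the arcs.

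Apply Lemma \ref{switch} to these three arcs. If $w\notin V(C)$, then $w\notin V(D)$ and we use $w$ itself. If $w\in V(C)$, we use instead a temporary new vertex adjacent to the three initial vertices. Afterwards we delete it and close the resulting path by Lemma \ref{close}, applied to the arc $R(w)$. This shortens the cycle by an even number at most $L$. We treat $w'$ in the same way; the two repairs do not interfere, since $R(w)$, $R(w')$ and the three arcs are disjoint.

Let $D'$ be the resulting cycle. Obtain $T'$ by adding to $T$ the two deleted arcs and $R(w)\cup R(w')$. The loss in length is even and lies between $2(L+1)-4$ and $2(3L-1)-4+2L$. Each deleted arc has a block of $\mathcal B$ in its interior. Thus (i)--(iii) hold.
\end{pf}

We start from the state $(C,\emptyset)$ and proceed in three steps. They add at most $3\cdot10^6q$, $9s$ and $600q$ vertices to $T$, respectively, so $|T|\le10^8q$ throughout.

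\medskip\noindent
{\bf Step 1.} \ We select cells one at a time, keeping all selected cells inside $T\setminus V(D)$.

Let $Y$ be the union of the windows. The \emph{deficit} of $z\in Y$ is $\max\{0,64-j\}$, where $j$ is the number of selected cells containing a neighbor of $z$. Let $U$ be the set of vertices of $Y$ with positive deficit.

Suppose $|U|\ge|Y|/8$. Call a cell \emph{useful} if it avoids $T$ and at least $|U|L/(640q)$ vertices of $U$ have a neighbor in it. By (c), there are at least $|U|\delta/20$ pairs consisting of a vertex of $U$ and a cell that avoids $T$ and contains a neighbor of that vertex. By (b), the cells that are not useful account for at most $|U|\delta/40$ pairs. So at least $\delta/40$ cells are useful.

If a useful cell is a single vertex outside $C$, select it and add it to $T$. Otherwise apply Claim \ref{del} to the useful cells, and select the block given by (iii). In either case the total deficit falls by at least $|Y|L/(5120q)$.

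The total deficit is initially $64|Y|$. Hence we reach $|U|<|Y|/8$ after at most $327680q/L$ rounds. By then the cycle has been shortened by an even number less than $K$. We now fix $U$, and let $X\subseteq T$ be the union of the selected cells.

\medskip\noindent
{\bf Step 2.} \ While $|D|-(\ell-s)\ge8L$, apply Claim \ref{del} to the family of all $L$-blocks.

This takes at most $s/L$ rounds, and $X$ stays disjoint from $D$. At the end, $|D|-(\ell-s)$ is an even number in $[0,8L)$. Write it as a sum of at most $32$ positive even terms, each at most $L/4$.

\medskip\noindent
{\bf Step 3.} \ We shorten $D$ by each of these terms in turn, using two vertices of $X$ each time.

Write the current term as $2d-4$, so that $3\le d\le L/8+2\le L/4$. A window has $L/2$ vertices, and more than half of the windows contain fewer than $L/8$ vertices of $U$. By (a), at least $\delta/3000$ of these avoid $T$. Each such window contains at least $L/4$ arcs of length $d$, and hence one with neither end in $U$.

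Each end of this arc has at least $64$ neighbors in $X$, and at most $62$ vertices of $X$ have been used. So we may assign to the arc a pair of distinct vertices $w,w'\in X\setminus V(D)$, adjacent to its first and last vertex respectively. Since $\delta/3000>2|X|^2$, three arcs receive the same pair. Lemma \ref{switch} now shortens $D$ by exactly $2d-4$, and we add the two deleted arcs to $T$.

After the last term, $|D|=\ell-s$. \hfill$\Box$

\medskip
We can now finish the proof of Theorem \ref{deg}. Let $t$ be one of the required lengths. By Lemma \ref{short}(i), we may assume $t\ge24q$. Let $\ell$ be the least cycle length with $\ell\ge t+K$ and $\ell\equiv t\pmod2$. If $\ell\le\delta/4$, repeated use of Lemma \ref{short}(ii) gives $C_t$. Otherwise, Lemma \ref{long} and the minimality of $\ell$ give $\ell-t\le3K$, and Lemma \ref{long} with $s=\ell-t$ gives $C_t$. \hfill$\Box$

\section{Properties of a counterexample}\label{prop}

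{\bf Assumption:} In this section and the next, Theorem \ref{main} is false. Thus there is a sequence of non-bipartite graphs $G$ with $n\to\infty$ and $e(G)\ge n^2/4-n+5$, each missing a cycle length in $[4,c(G)]$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Put $m=c(G)$.

\begin{lemma}\label{near}
We have $m=n-o(n)$, and $G$ differs from $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ in $o(n^2)$ edges.
\end{lemma}
\noindent{\bf Proof.}
As in earlier work on this problem \cite{Br,BT}, we pass to the subgraph $H$ induced by a longest cycle. By Lemma \ref{out},
\[
e(H)\ge\frac{m^2}4+\frac{(n-m)^2}4-n+5=\frac{m^2}4-m+4+\frac{(n-m-2)^2}4.
\]
Since $H$ is not pancyclic, Lemma \ref{pan} gives $n-m<2\sqrt n$. So it suffices to prove the second assertion for $H$. In the rest of this proof, degrees are taken in $H$.

Identify $V(H)$ with $\mathbb Z_m$ along the cycle. Let $\chi(i,j)$ be $1$ if $ij$ is an edge and $0$ otherwise. Let $t$ be the largest integer in $[4,m]$ for which $H$ has no $C_t$, and put $k=m-t\ge1$ and $h=k+2$. If $a,b\ge1$, $a+b=h$, and $i,i+a,j,j+b$ are distinct and in this cyclic order, then
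\begin{equation}\label{cross}
\chi(i,j)+\chi(i+a,j+b)\le1,
\end{equation}
because the two chords would give a cycle of length $m-a-b+2=t$.

\begin{claim}\label{low}
At most $28$ vertices of $H$ have degree at most $m/4$.
\end{claim}
\begin{pf}
We first show that $d(i)+d(i+a)\le m+3$ for $a\in\{1,2\}$, by the pairing argument of Bondy \cite{B1}. We may take $i=0$. Define
\[
\varphi(j)=\begin{cases}j+h-a&\text{if }3\le j\le t-2,\\ j-t+a+2&\text{if }t-1\le j\le m-2.\end{cases}
\]
The two ranges of values lie in $[k+3,m-1]$ and $[a+1,k+2]$, so $\varphi$ is injective. If $j\in N(0)$, then $\varphi(j)\notin N(a)$. In the first case this is (\ref{cross}). In the second, $0,\dots,a,\varphi(j),\dots,j$ would be a $C_t$. Hence $d(0)-3\le m-d(a)$.

Thus the numbers $D_i=m+3-d(i)-d(i+1)$ are non-negative, and their sum is $m(m+3)-4e(H)\le7m$. If $d(i)\le m/4$, then $d(i-1)+d(i+1)\le m+3$ gives $D_{i-1}+D_i\ge m/2$. The claim follows.
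\end{pf}

\begin{claim}\label{ends}
Either $t$ is odd and $t=O(1)$, or $k=O(1)$.
\end{claim}
\begin{pf}
We may assume $k>1$, so $H$ contains $C_m$ and $C_{m-1}$. Deleting the vertices in Claim \ref{low} leaves a graph of minimum degree at least $m/5$. It has an even cycle of length at least $m/5$: take an end of a longest path, and use the first and last of its neighbors whose positions have the more common parity. By Theorem \ref{deg}, $H$ contains all even lengths in $[4,m/6]$.

Now attach to each vertex in Claim \ref{low} its own copy of $K_{p,p}$, where $p=\lfloor m/12\rfloor$, sharing only that vertex with $H$. The new graph has at most $6m$ vertices and minimum degree at least $p$, so Theorem \ref{deg} applies to it with $\varepsilon=1/100$. Any cycle of it not contained in $H$ is even and has length at most $m/6$. Therefore $H$ contains every even length from $4$, and every odd length from $2400$, up to $m-O(1)$.
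\end{pf}

In the first case of Claim \ref{ends}, Lemma \ref{stab} finishes the proof. So assume that $k$ is fixed.

For fixed $a,b$, inequality (\ref{cross}) holds for all but $O(m)$ of the $m^2$ pairs $(i,j)$. The sum of its left side over all pairs is $4e(H)\ge m^2-4m$. So equality holds for all but $O(m)$ pairs. Taking $a=1$ and $a=2$, we find that all but $O(m)$ pairs satisfy
\begin{equation}\label{per}
\chi(i+1,j-1)=\chi(i,j)\qquad\text{and}\qquad\chi(i,j+h)=1-\chi(i,j).
\end{equation}
Call $(i,j)$ \emph{regular} if (\ref{per}) holds at $(i+u,j+v)$ whenever $|u|,|v|\le5h$. Only $O(m)$ pairs are not regular. Each regular pair has a \emph{pattern} $f:\mathbb Z\to\{0,1\}$ such that
\[
f(s+h)=1-f(s)\ \text{ for all }s,\qquad \chi(i+u,j+v)=f(u+v)\ \text{ for }|u|,|v|\le2h.
\]
Call a regular pair \emph{good} if its vertices are at distance at least $m^{2/3}$ on the cycle. All but $o(m^2)$ pairs are good.

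\begin{claim}\label{alt}
The number $h$ is odd, and the pattern of every good pair alternates between $0$ and $1$.
\end{claim}
\begin{pf}
Let $(i,j)$ be good, with pattern $f$. Suppose that $f(s)=f(s+a-b)=1$ for some $s$ and some $a,b\ge1$ with $a+b=h$. By periodicity we may take $0\le s<2h$. Then $j_1=j+s$ satisfies $\chi(i,j_1)=\chi(i+a,j_1-b)=1$.

There are $\Omega(m^{5/3})$ pairs $(i',j')$ for which $i,i',j,j'$ are in this cyclic order at mutual distances greater than $10h$. Choose a regular one. Its pattern takes the value $1$, so $\chi(i',j_2)=\chi(i'+1,j_2-1)=1$ for some $j_2\in[j',j'+2h)$. Then
\[
i,\ \ j_1,\dots,j_2-1,\ \ i'+1,\dots,j_1-b,\ \ i+a,\dots,i',\ \ j_2,\dots,i
\]
is a cycle missing exactly $a+b-2=k$ vertices, a contradiction.

If $h$ were even, $a=b=h/2$ would be such a choice. So $h$ is odd. Taking $a-b=1$ shows that $f$ has no two consecutive ones. Since $f(s+h)=1-f(s)$, it has no two consecutive zeros either.
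\end{pf}

Delete the $o(m^2)$ edges $ij$ for which $(i,j)$ or $(j,i)$ is not good. Suppose a triangle $i,j,l$ remains, in this cyclic order. By Claim \ref{alt}, $\chi(i+1,l+1)=\chi(j-1,l+h)=1$. Then
\[
i,\ \ j,\dots,l+1,\ \ i+1,\dots,j-1,\ \ l+h,\dots,i
\]
is a cycle of $H$ missing exactly $h-2=k$ vertices, a contradiction. So the remaining graph is triangle-free, and Lemma \ref{stab} applies to it. \hfill$\Box$

\medskip
Take a maximum cut of $G$. By Lemma \ref{near}, both parts have $n/2+o(n)$ vertices, and only $o(n^2)$ pairs across the cut are non-adjacent. Let $W$ be the set of vertices with fewer than $n/100$ neighbors across the cut. Then $|W|=o(n)$, and by maximality of the cut each vertex of $W$ has degree less than $n/50$.

Let $A$ and $B$ be the two parts with $W$ removed, named so that
\[
\Delta=|A|-|B|\ge0.
\]
We call $A,B$ the \emph{sides}, and the bipartite graph between them the \emph{core}. The core has minimum degree at least $n/200$. An edge outside the core is \emph{special}, and an edge inside $A$ or inside $B$ is a \emph{side edge}.

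Choose $\eta=o(1)$ so that at most $\eta^2n^2$ pairs between $A$ and $B$ are non-adjacent. A core vertex is \emph{typical} if it has at most $\eta n$ non-neighbors on the other side. All but $o(n)$ core vertices are typical.

\begin{lemma}\label{paths}
Let $x,y$ be distinct core vertices and $3\le r\le0.9n$, where $r$ is even if $x,y$ lie on the same side and odd otherwise. Then the core has an $(x,y)$-path of length $r$. Its internal vertices can be chosen typical and outside any given set of $o(n)$ vertices.
\end{lemma}
\begin{pf}
Each vertex below is chosen new, typical and outside the given set. For $r=3$, choose a neighbor $x'$ of $x$, and then a common neighbor of $x'$ and $y$. For $r\ge4$, choose neighbors $x'$ of $x$ and $y'$ of $y$, grow a path of length $r-4$ from $x'$, and join its end to $y'$ through a common neighbor. At most $0.45n+3$ vertices of each side are used, so all these choices are possible.
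\end{pf}

The long cycles of $G$ are described by the following forests.

\begin{definition}[Frame]
A frame is a possibly empty subgraph $F$, formed by $o(n)$ special edges, whose components are paths with both ends in $A\cup B$. Writing $e_F(\cdot)$ for the number of edges of $F$ inside a set or between two sets, put
\begin{align*}
w(F)&=|V(F)\cap W|,\\
g(F)&=e_F(A)-e_F(B)+\tfrac12\big(e_F(W,A)-e_F(W,B)\big),\\
\lambda(F)&=w(F)+\Delta-|g(F)-\Delta|.
\end{align*}
\end{definition}

Every vertex of $V(F)\cap W$ has degree two in $F$, so $g(F)$ is an integer. When we delete edges from a frame, we also discard any isolated vertices.

\begin{lemma}\label{frame}
(i) For every frame $F$, the graph $G$ contains $C_t$ whenever $0.9n\le t\le2|B|+\lambda(F)$ and $t\equiv\lambda(F)\pmod2$. In particular, $2|B|+\lambda(F)\le m$.

(ii) Some frame $F$ satisfies $2|B|+\lambda(F)=m$.
\end{lemma}
\begin{pf}
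Write $w=w(F)$ and $g=g(F)$, and put $\alpha=(t-w+g)/2$ and $\beta=(t-w-g)/2$. Then
\begin{equation}\label{fit}
t\le2|B|+\lambda(F)\quad\text{if and only if}\quad\alpha\le|A|\text{ and }\beta\le|B|.
\end{equation}

(i) By Lemma \ref{paths} with $r\in\{3,4\}$, we can link the components of $F$ and all other non-typical core vertices into a single path $Q$ with $o(n)$ vertices. Extend $Q$ in the core so that its ends are typical vertices $x\in A$ and $y\in B$. Comparing the degree sums of $A$ and $B$ in $Q$ gives $|V(Q)\cap A|-|V(Q)\cap B|=g$. Hence
\[
p=\alpha-|V(Q)\cap A|=\beta-|V(Q)\cap B|
\]
is an integer, and $p\ge0.4n$. By (\ref{fit}), we can choose $p$ further vertices on each side. They are typical, so by Lemma \ref{mm} they span a cycle of the core. All but $o(n)$ edges of this cycle have one end adjacent to $x$ and the other adjacent to $y$. Opening the cycle at such an edge and attaching $Q$ gives a cycle of length $\alpha+\beta+w=t$. The last assertion follows because $2|B|+\lambda(F)=n-o(n)$.

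(ii) Let $C$ be a longest cycle. The formula for $g$, applied to all special edges of $C$, gives $|V(C)\cap A|-|V(C)\cap B|$, which is $o(n)$. Among these special edges, delete side edges in pairs, one in $A$ and one in $B$, until one side has none left. This changes neither $w$ nor $g$. Only $o(n)$ edges remain, so they form a frame $F$. For $t=m$ we have $\alpha=|V(C)\cap A|$ and $\beta=|V(C)\cap B|$. Thus (\ref{fit}) gives $m\le2|B|+\lambda(F)$, and equality follows from (i).
\end{pf}

\section{Proof of Theorem \ref{main}}\label{pmain}

We keep the notation of Section \ref{prop} and show that $G$ contains every length in $[4,m]$, contrary to the assumption.

Let $\sigma$ be the number of side edges. We have $e(G)\le(n-|W|)^2/4+|W|n/50+\sigma$ and $|W|=o(n)$, so
\begin{equation}\label{count}
0.47|W|\le1+\sigma/n.
\end{equation}
Let $\mu$ be the number of non-adjacent pairs between $A$ and $B$. If $|W|=2$, then $|A||B|=n^2/4-n+1-\Delta^2/4$, and therefore
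\begin{equation}\label{exact}
G\text{ has at least }4+\Delta^2/4+\mu\text{ special edges.}
\end{equation}
Below, $u$ and $v$ always denote vertices of $W$, and $x,y,z$ denote core vertices. A path $xuy$ is called a \emph{cherry}.

\subsection{Lengths at most $0.9n$}

\begin{claim}\label{odd}
If $\sigma=0$, then $G$ contains one of the following:

(i) a cherry $xuy$ with ends on opposite sides;

(ii) a path $xuvy$ whose ends lie on the same side and have a common neighbor in the core.

\noindent
In particular, some frame has $\lambda\in\{1,3\}$.
\end{claim}
\begin{pf}
By (\ref{count}), $|W|\le2$. Suppose (i) fails, so no vertex of $W$ has neighbors on both sides. Since $G$ is not bipartite, $W$ consists of two adjacent vertices $u,v$, and both have neighbors on the same side. By (\ref{exact}), at least three edges join $W$ to the core. Hence there is a path $xuvy$ with $x\ne y$. There are at most $n/25$ special edges, so (\ref{exact}) also gives $\mu\le n/25$. Thus $x,y$ have a common neighbor in the core.

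As a frame, the path in (i) has $(w,g)=(1,0)$, and the path in (ii) has $(w,g)=(2,\pm1)$.
\end{pf}

Lemma \ref{paths}, applied to the ends of a core edge, gives every even length in $[4,0.9n]$. Applied to the ends of a side edge, or of a path from Claim \ref{odd}, it gives every odd length in $[5,0.9n]$. In case (ii) of the claim, the cycle of length $5$ comes from the common neighbor.

\subsection{Lengths at least $0.9n$}

Fix a frame $F$ as in Lemma \ref{frame}(ii). By Lemma \ref{frame}(i), no frame has a larger value of $\lambda$, and it suffices to find one with value $\lambda(F)-1$. Suppose that
\begin{equation}\label{no}
\text{no frame $F'$ has }\lambda(F')=\lambda(F)-1.
\end{equation}
Changing $g$ by one changes $\lambda$ by exactly one. Hence no frame has $(w,g)$ equal to $(w(F),g(F)\pm1)$ or to $(w(F)-1,g(F))$. This has three consequences.

\smallskip
(F1) $F$ has no side edge. Otherwise we could delete that edge.

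\smallskip
(F2) Every side edge contains an internal vertex of a path of $F$, or joins the two ends of one such path. Otherwise we could add it to $F$.

\smallskip
(F3) The ends of every cherry $xuy\subseteq F$ lie on the same side and are non-adjacent. If they were on opposite sides we could delete $u$, and if $xy$ were a side edge we could substitute it for the cherry.

\begin{claim}\label{W2}
$|W|\le2$.
\end{claim}
\begin{pf}
By (F1), $F$ has at most $|W|$ components and at most $|W|$ internal vertices in the core. Call such an internal vertex \emph{heavy} if it lies in at least $n/100$ side edges, and let $r$ be the number of heavy vertices. By (F2), $\sigma\le0.51rn+|W|n/100+|W|$. So (\ref{count}) gives
\begin{equation}\label{heavy}
0.45|W|\le1+0.51r.
\end{equation}

Suppose a heavy vertex $z$ is an end of a cherry $zuy\subseteq F$. Replace this cherry by a side edge from $z$ to a vertex outside $F$. By (F3), this lowers $w$ by one and preserves $g$, which is impossible.

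Thus, along $F$, each heavy vertex lies between two maximal runs of vertices of $W$, each with at least two vertices. If $r\ge1$, there are at least $r+1$ such runs. Then $|W|\ge2r+2$, contradicting (\ref{heavy}). So $r=0$, and (\ref{heavy}) gives the claim.
\end{pf}

By (F1) and Claim \ref{W2}, three possibilities remain for $F$.

\medskip\noindent
{\bf Case 1.} \ $F$ is empty.

\medskip
Here $\lambda(F)=0$, and $\sigma=0$ by (F2). The frame from Claim \ref{odd} contradicts the maximality of $\lambda(F)$.

\medskip\noindent
{\bf Case 2.} \ $F$ is a path $xuvy$.

\medskip
If $x,y$ lie on opposite sides, then $\lambda(F)=2$, and $\sigma=0$ by (F2). The frame from Claim \ref{odd} must then have $\lambda=1$, contrary to (\ref{no}).

So $x,y$ lie on the same side, and $\lambda(F)\in\{1,3\}$. The empty frame has $\lambda=0$, so (\ref{no}) forces $\lambda(F)=3$. This means that $x,y\in A$ and $\Delta\ge1$. By (\ref{exact}), there are at least five special edges. By (F2), the only possible side edge is $xy$. Hence some edge outside $F$ joins $W$ to the core, and by symmetry we may call it $uz$. If $z\in A$, the frame $xuz$ has $\lambda=2$. If $z\in B$, the frame $zuvy$ has $\lambda=2$. Both contradict (\ref{no}).

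\medskip\noindent
{\bf Case 3.} \ $F$ is the union of one or two cherries.

\medskip
Suppose there is a side edge $e$. By (F2) and (F3), $F$ is a path $xuzvy$ with $x,z,y$ on the same side, and either $e=xy$, or $z\in e$ and $e\ne xz$. Then $xuz$ together with $e$ is a frame with parameters $(w(F)-1,g(F))$, which is impossible. So $\sigma=0$.

By (F3), $\lambda(F)$ is even. The frame from Claim \ref{odd}, together with (\ref{no}), now shows that $\lambda(F)\ge4$. Since $\lambda(F)\le w(F)+g(F)\le4$, the frame $F$ consists of two cherries, centered at $u$ and $v$, with all ends in $A$.

As $G$ is not bipartite, $B\cup W$ spans an edge. If this edge is $uv$, there is a path $xuvy$ with distinct $x,y\in A$. Otherwise we may assume it is $uz$ with $z\in B$, and we substitute it for one edge of $F$ at $u$. Either way we obtain a frame with parameters $(2,1)=(w(F),g(F)-1)$, which is impossible.

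\medskip
So (\ref{no}) is false, and $G$ contains every length in $[0.9n,m]$. This proves Theorem \ref{main}. \hfill$\Box$

\section{Concluding remarks}

$\bullet$ Conjecture \ref{conj} is now reduced to finitely many graphs, but we have not estimated $n_0$, and small orders seem to need a different argument. The proof of Theorem \ref{main} uses Theorem \ref{deg} only for fixed $\varepsilon$, so Theorem \ref{ghs} could be used there instead.

\medskip\noindent
$\bullet$ Theorem \ref{deg} applies once the minimum degree is a large multiple of $n^{2/3}$, while the form of Theorem \ref{ghs} given in \cite{LS} needs a multiple of $n^{6/7}$. The exponent cannot go below $1/2$: the incidence graphs of Desarguesian projective planes are Hamiltonian and $C_4$-free, and have degree about $\sqrt{n/2}$. Does a large multiple of $\sqrt n$ suffice?

\medskip\noindent
$\bullet$ The smallest possible loss at the upper ends in Theorem \ref{deg} lies between $(1/6-o(1))/\varepsilon$ and $3\cdot10^6/\varepsilon$. We have not tried to optimize either constant, and the correct one is unknown to us.

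\end{document}
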